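# A short proof of the continuous positive mass theorem near Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burkhardt-Guim proved that a $C^0$-asymptotically flat metric on $\mathbb R^n$ has nonnegative $C^0$ mass if it is uniformly close to the Euclidean metric and has nonnegative scalar curvature in the sense of Ricci flow. We derive this theorem from one weighted $L^2$ energy inequality, using integration by parts. The proof needs no gluing, no elliptic theory and no smooth positive mass theorem. It shows that the mass is a limit of time averages of the integrated scalar curvature along the flow. This formula also settles the case of zero mass.

## 1. Introduction

Let $\delta$ be the Euclidean metric. The mass $M_{C^0}$ and the curvature condition below are those of [4]. They are recalled in Section 2.

**Theorem 1.** *For each $n\ge3$ there is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $g$ be a continuous metric on $\mathbb R^n$ such that*

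- *$\|g-\delta\|_\infty<\varepsilon$;*
- *$|g-\delta|(x)\le c_0|x|^{-\tau}$ for $|x|>1$, for some $c_0>0$ and $\tau>\frac{n-2}{2}$;*
- *$g$ has nonnegative scalar curvature in the sense of Ricci flow.*

*Then $M_{C^0}(g)\ge0$.*

**Previous results.** Theorem 1 is due to Burkhardt-Guim [5, Theorem 1.5], with $\tau\in(\frac{n-2}2,n-2)$ and $\varepsilon=\varepsilon(n,\tau)$. Her proof is the only one I know of. It has four parts:

1. pointwise spatial decay of the Ricci–DeTurck flow and its derivatives;
2. a weighted version of the Koch–Lamm estimates;
3. gluing late time slices to $\delta$ and correcting them conformally, with uniform estimates in weighted Hölder spaces;
4. a comparison of masses, followed by the smooth positive mass theorem.

On $\mathbb R^3$, Mazurowski and Yao [11] proved positivity and rigidity for their harmonic mass without any smallness assumption. They identified that mass with $M_{C^0}$ when $\tau>2/3$. In higher dimensions, rigidity under faster decay was proved by Appleton [1] and by Chu, Lee and Wan [6]. The positive mass theorems of [7, 9] assume Sobolev control of first derivatives.

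**What is new.** The proof in Section 3 replaces all four parts above by one elementary estimate, Lemma 3. It makes $\varepsilon$ independent of $\tau$, and it gives an exact formula (11) for the mass, in which the sign is evident. That formula also yields the equality case, which [5] leaves open.

**Theorem 2.** *In Theorem 1, if $M_{C^0}(g)=0$, then the metric space $(\mathbb R^n,d_g)$ is isometric to Euclidean space.*

For Theorem 1 we quote only the facts that give its statement a meaning: the flow exists, and the curvature condition and the mass are well defined. No result of [5] is used.

**Credit for ideas.** Pairing the flow with a backward heat solution, so that the local mass changes only by quadratic terms, is Burkhardt-Guim's idea [4]. We reprove what we need of it. The divergence structure of scalar curvature is classical [2]. Energy estimates for the flow near $\delta$ appear in [12, 1]. For smooth asymptotically Euclidean metrics, Yu Li [10] deduced nonnegativity of the mass from the long-time behaviour of Ricci flow.

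## 2. Definitions

Norms, traces, derivatives and integrals are Euclidean unless marked otherwise. An integral with no stated domain is over $\mathbb R^n$.

**The flow.** The Ricci–DeTurck flow with background $\delta$ is $\partial_tg=-2\operatorname{Ric}(g)+\mathcal L_Wg$, where $W^k=g^{ij}\Gamma_{ij}^k$. In coordinates,

$$\partial_tg=g^{ab}\partial_a\partial_bg+g^{-1}*g^{-1}*\nabla g*\nabla g, \tag{1}$$

where $*$ denotes a linear combination of contractions.

Let $g$ be continuous, with $\|g-\delta\|_\infty$ below a dimensional constant. By Koch and Lamm [8, Theorem 4.3], (1) has a solution $g_t=\delta+h_t$ with $g_0=g$ that is smooth for all $t>0$ and satisfies

$$\|\nabla^jh_t\|_\infty\le C(n,j)\,t^{-j/2}\|h_0\|_\infty\qquad(j\ge0). \tag{2}$$

This solution is continuous up to $t=0$ (see [1, Section 4]). By a *flow* we mean a solution with these properties. If $g_t(x)$ is a flow, so is $g_{r^2t}(x_0+rx)$ for any $x_0$ and any $r>0$. We always take $\varepsilon$ small enough that $|h_t|\le\frac12$.

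**The curvature condition.** In this setting, *nonnegative scalar curvature in the sense of Ricci flow* means

$$R(g_t)\ge0\quad\text{for all }t>0. \tag{3}$$

The condition also has a pointwise formulation. Its equivalence with (3) is known, and the appendix gives a short proof for completeness.

**The mass.** Let $A=\{0.9<|x|<1.1\}$, with outward unit normal $\nu$, and let $\hat x=x/|x|$. Given $r>0$, put $k(x)=g(rx)-\delta$. After rescaling, the local mass of [4, Definition 2.1] with profile $f=f(|x|)$ is

$$
\begin{aligned}
M(g,f,r)=\frac{a_n\,r^{n-2}}{\int_{0.9}^{1.1}f}\bigg[&\int_A\Big(f'+\frac{n-2}{|x|}f\Big)\operatorname{tr}k+\Big(\frac f{|x|}-f'\Big)k(\hat x,\hat x)\\
&+\int_{\partial A}f\,\big(k(\hat x,\nu)-\langle\hat x,\nu\rangle\operatorname{tr}k\big)\bigg],
\end{aligned}\tag{4}
$$

where $a_n>0$ is a normalizing constant.

Fix $\varphi\in C_c^\infty((0.9,1.1))$ with $\varphi\ge0$ and $\int_{0.9}^{1.1}\varphi=1$. Define the radial functions

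$$\psi(x)=\int_{|x|}^\infty\varphi(\ell)\,d\ell,\qquad u_s=e^{s\Delta}\psi,\qquad f_s=-\partial_{|x|}u_s .$$

Then $\psi\in C_c^\infty(\mathbb R^n)$ equals $1$ for $|x|\le0.9$ and $0$ for $|x|\ge1.1$. Also $u_s\ge0$, and $u_s\to\psi$ uniformly as $s\to0$. The evolving profile $\varphi_\theta(\cdot,t)$ constructed in [4, Lemma 4.1] is $f_{\theta-t}$. The $C^0$ mass is

$$M_{C^0}(g)=\lim_{r\to\infty}M(g,f_{r^{-\eta}},r),\qquad 0<\eta<2\tau-n+2. \tag{5}$$

Under our hypotheses this limit exists in $(-\infty,+\infty]$ and does not depend on $\varphi$ or $\eta$ [4, Theorem 2.9 and Remark 2.10].

## 3. Proof of Theorem 1

Put $w(x)=e^{-|x|}$. This weight is Lipschitz, and $|\nabla w|=w$ almost everywhere.

We first record the tails of $u_s$. If $v$ is bounded and $d=\operatorname{dist}(x,\operatorname{supp}v)$, the formula for the heat kernel gives
$$|e^{s\Delta}v|(x)\le2^{n/2}\|v\|_\infty\, e^{-d^2/8s}.$$
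Apply this to $v=\nabla^j\psi$, which has compact support, contained in $A$ when $j\ge1$. For $0<s\le1$ we get

$$
|\nabla^ju_s|\le Cw\ \text{ on }\mathbb R^n\quad(0\le j\le4),\qquad
|\nabla u_s|+|\nabla^2u_s|\le Ce^{-c/s}w\ \text{ on }\mathbb R^n\setminus A, \tag{6}
$$

with $C,c>0$ depending only on $n$ and $\varphi$.

The linearization of scalar curvature at $\delta$ and its formal adjoint are
$$Lh=\partial_i\partial_jh_{ij}-\Delta\operatorname{tr}h,\qquad L^*u=\nabla^2u-(\Delta u)\delta .$$

The following lemma assumes neither decay nor a sign on the curvature.

**Lemma 3.** *There are $\varepsilon=\varepsilon(n)>0$ and $C=C(n,\varphi)$ such that every flow $g_t=\delta+h_t$ with $\|h_0\|_\infty<\varepsilon$ satisfies, for $0<\theta\le1$,*
$$\left|\int\langle h_0,L^*u_\theta\rangle-\frac1\theta\int_0^\theta\!\!\int R(g_t)\,u_{\theta-t}\,dx\,dt\right|\le\frac C\theta\int w|h_0|^2 .$$

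*Proof.* In coordinates,
$$R(g)=g^{ia}g^{jb}(\partial_i\partial_jg_{ab}-\partial_i\partial_ag_{jb})+g^{-1}*g^{-1}*g^{-1}*\nabla g*\nabla g .$$
In the second-order terms of this formula and of (1), write $g^{-1}=\delta+(g^{-1}-\delta)$ and use the Leibniz rule. This gives

$$\partial_th=\Delta h+\operatorname{div}P+Q,\qquad R(g_t)=Lh+\operatorname{div}\tilde P+\tilde Q, \tag{7}$$

where
$$|P|+|\tilde P|\le C_n|h||\nabla h|,\qquad |Q|+|\tilde Q|\le C_n|\nabla h|^2 .$$

Define
$$E(t)=\int w|h_t|^2,\qquad D(t)=\int w|\nabla h_t|^2,\qquad F(t)=\int\langle h_t,L^*u_{\theta-t}\rangle .$$
By dominated convergence, $E$ and $F$ are continuous at $t=0$. For $t>0$, the bounds (2) and (6) justify the differentiations and integrations by parts below.

*Step 1: the energy inequality.* Test the first equation of (7) against $wh$:
$$
\begin{aligned}
\tfrac12E'&=-\int\langle\nabla(wh),\nabla h+P\rangle+\int w\langle h,Q\rangle\\
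&\le-(1-C_n'\|h\|_\infty)\,D+(1+C_n'\|h\|_\infty)\sqrt{ED}.
\end{aligned}
$$
By (2), we can choose $\varepsilon(n)$ so that $C_n'\|h\|_\infty\le\frac14$. Since $\frac54\sqrt{ED}\le\frac14D+2E$, we obtain $E'+D\le4E$. Equivalently, $(e^{-5t}E)'+e^{-5t}(D+E)\le0$. Integrating gives

$$E(1)+\int_0^1(D+E)\,dt\le e^5E(0). \tag{8}$$

*Step 2: $F$ is almost constant.* The tensor $L^*u_{\theta-t}$ solves the backward heat equation. So the linear terms in $F'$ cancel, leaving
$$F'(t)=\int\langle Q,L^*u_{\theta-t}\rangle-\int\langle P,\nabla L^*u_{\theta-t}\rangle .$$
By (6), $|F'|\le C(D+E)$. By (8), $|F(t)-F(0)|\le CE(0)$ for $0\le t\le\theta$.

*Step 3: $F$ is almost an integral of scalar curvature.* Test the second equation of (7) against $u_{\theta-t}$:
$$\int R(g_t)\,u_{\theta-t}-F(t)=\int\tilde Q\,u_{\theta-t}-\int\langle\tilde P,\nabla u_{\theta-t}\rangle .$$
By (6), the right side has absolute value at most $C(D+E)$. Together with Step 2, this gives
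$$\Big|F(0)-\int R(g_t)\,u_{\theta-t}\Big|\le CE(0)+C\big(D(t)+E(t)\big).$$
Average over $t\in(0,\theta)$ and use (8). ∎

*Proof of Theorem 1.* Decreasing $\tau$ within $(\frac{n-2}2,\infty)$ preserves the hypotheses and the mass. So we may assume $n-2<2\tau<n$. Fix $\eta$ as in (5). For $r\ge1$ put $\theta=r^{-\eta}$ and $k(x)=g(rx)-\delta$. Constants below may depend on $g$, but not on $r$.

Since $\nabla u_\theta=-f_\theta\,\hat x$, we have
$$L^*u_\theta=\Big(f_\theta'+\frac{n-2}{|x|}f_\theta\Big)\delta+\Big(\frac{f_\theta}{|x|}-f_\theta'\Big)\hat x\otimes\hat x .$$
So for $f=f_\theta$, the first integrand in (4) is exactly $\langle k,L^*u_\theta\rangle$. By (6), its integral over $\mathbb R^n\setminus A$ is $O(e^{-c/\theta})$, and so is the boundary term in (4). Therefore

$$\Big(\int_{0.9}^{1.1}f_\theta\Big)M(g,f_\theta,r)=a_nr^{n-2}\int\langle k,L^*u_\theta\rangle+O\big(r^{n-2}e^{-cr^\eta}\big). \tag{9}$$

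The factor $\int_{0.9}^{1.1}f_\theta=u_\theta(0.9)-u_\theta(1.1)$ tends to $1$ as $r\to\infty$.

Since $g-\delta$ is bounded, the decay hypothesis gives $|k(x)|\le Cr^{-\tau}|x|^{-\tau}$ for all $x\ne0$. As $2\tau<n$, it follows that $\int w|k|^2\le Cr^{-2\tau}$.

Apply Lemma 3 to the flow $g_{r^2t}(rx)$. This flow starts at $\delta+k$ and has scalar curvature $r^2R(g_{r^2t})(rx)$. Multiply by $r^{n-2}$ and return to the original variables in the curvature term. With $T=r^{2-\eta}$, we get

$$r^{n-2}\int\langle k,L^*u_\theta\rangle=\frac1T\int_0^T\!\!\int R(g_t)(x)\,u_{(T-t)/r^2}(x/r)\,dx\,dt+O\big(r^{\,n-2-2\tau+\eta}\big). \tag{10}$$

The errors in (9) and (10) tend to zero, because $0<\eta<2\tau-n+2$. Hence

$$\boxed{\;M_{C^0}(g)=a_n\lim_{r\to\infty}\frac1T\int_0^T\!\!\int R(g_t)(x)\,u_{(T-t)/r^2}(x/r)\,dx\,dt,\qquad T=r^{2-\eta}.\;} \tag{11}$$

The integrand is nonnegative, by (3) and because $u_s\ge0$. Thus $M_{C^0}(g)\ge0$. ∎

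## 4. The equality case

This section is not needed for Theorem 1. We combine (11) with Appleton's idea [1] that positive scalar curvature cannot decay faster than a heat kernel.

Under the flow, the DeTurck drift $W^k\partial_kR$ cancels the first-order part of $\Delta_{g_t}R$. Thus

$$\partial_tR=g^{ij}\partial_i\partial_jR+2|\operatorname{Ric}|_{g_t}^2 . \tag{12}$$

*Proof of Theorem 2.* As before, assume $2\tau<n$.

*Step 1: decay of $h_t$.* By (2), the map $y\mapsto h_t(x+\sqrt t\,y)$ is bounded and Lipschitz, uniformly in $x$ and $t$. Its norm is therefore at least $\frac12|h_t(x)|$ on the ball $|y|\le c|h_t(x)|$. Applying (8) to the flow $(y,s)\mapsto g_{ts}(x+\sqrt t\,y)$ gives
$$|h_t(x)|^{n+2}\le C\int w(y)\,|h_t(x+\sqrt t\,y)|^2dy\le C\int w(y)\,|h_0(x+\sqrt t\,y)|^2dy .$$
The last integral is at most $Ct^{-\tau}$, uniformly in $x$, because $2\tau<n$. For fixed $t$, it tends to $0$ as $|x|\to\infty$ by dominated convergence. So
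$$\|h_t\|_\infty\le Ct^{-\tau/(n+2)},\qquad \lim_{|x|\to\infty}h_t(x)=0 .$$

*Step 2: if $R(g_t)$ is nonzero somewhere, the mass is positive.* In that case, (3), (12) and the strong maximum principle give $R>0$ on $\mathbb R^n\times[t_0,\infty)$ for some $t_0>0$. By Step 1, the eigenvalues of $g_t^{-1}$ lie in $[1-\gamma(t),1+\gamma(t)]$, where $\gamma(t)=Ct^{-\tau/(n+2)}$. Enlarge $t_0$ so that $\gamma(t_0)\le\frac12$.

For $t>t_0$, define
$$b(t)=\int_{t_0}^t(1-\gamma),\qquad \alpha(t)=\exp\int_t^\infty\frac{n\gamma}{b},\qquad v=\alpha\,b^{-n/2}e^{-|x|^2/4b}.$$
Since $\frac12(t-t_0)\le b\le t-t_0$, we have $1\le\alpha<\infty$, and $\alpha=O((t-t_0)^{-n})$ as $t\downarrow t_0$. In particular, $v\to0$ uniformly on $\{|x|\ge1\}$ as $t\downarrow t_0$. The function $v$ is a subsolution:
$$\frac{\partial_tv}{v}=(1-\gamma)\frac{|x|^2}{4b^2}-(1+\gamma)\frac n{2b}\le\frac{g^{ij}\partial_i\partial_jv}{v}.$$

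Choose $c>0$ so that $R\ge cv$ on $\{|x|=1\}\times(t_0,t_0+1]$ and on $\{|x|\le1\}\times\{t_0+1\}$. Apply the maximum principle for bounded functions, first on $\{|x|\ge1\}\times[t_0,t_0+1]$ and then on $\mathbb R^n\times[t_0+1,\infty)$. This gives $R\ge cv$ for $t\ge t_0+1$. Since $b\le t$ and $\alpha\ge1$,
$$\int_{|x|\le\sqrt t}R(g_t)\ge c'>0\qquad(t\ge t_0+1),$$
with $c'$ independent of $t$.

For large $r$, the weight in (11) is at least $\frac12$ on $\{|x|\le\sqrt T\}\times[0,T]$, because $T/r^2\to0$. Hence $M_{C^0}(g)\ge a_nc'/2>0$.

*Step 3: flatness.* If the mass is zero, then $R\equiv0$ by Step 2, and $\operatorname{Ric}(g_t)\equiv0$ by (12). Each $g_t$ is complete and tends to $\delta$ at infinity, so its asymptotic volume ratio is $1$. The Bishop–Gromov theorem gives isometries $\Phi_t:(\mathbb R^n,g_t)\to(\mathbb R^n,\delta)$, which we normalize by $\Phi_t(0)=0$.

These maps are uniformly bi-Lipschitz for $\delta$, and $d_{g_t}\to d_g$ as $t\to0$. By Arzelà–Ascoli, a subsequence converges, together with its inverses, to an isometry from $(\mathbb R^n,d_g)$ onto Euclidean space. ∎

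## Appendix. The pointwise form of the curvature condition

For metrics close to $\delta$, the pointwise definition [4, Definition 2.3 and Remark 2.4] asks for some $\beta\in(0,\frac12)$ such that

$$\liminf_{t\downarrow0}\ \inf_{B(x,Kt^\beta)}R(g_t)\ge0\qquad\text{for all }x\in\mathbb R^n,\ K>0. \tag{13}$$

Clearly (3) implies (13). For the converse we use the iteration of [3, Proposition 7.1], with an explicit barrier.

Write $R^-=\max(-R,0)$. By (2), $|R|\le C/t$, and we have $g_t^{-1}\le2\delta$. Fix $x\in\mathbb R^n$ and $t,\rho>0$. The function
$$Z(y,s)=e^{2s/t}\sum_i\cosh\frac{y_i-x_i}{\sqrt t}$$
satisfies $\partial_sZ\ge g^{ij}\partial_i\partial_jZ$. Also $Z\ge\frac12e^{\rho/\sqrt{nt}}$ when $|y-x|\ge\rho$.

Let $m$ be the maximum of $R^-(\cdot,t/2)$ on $\overline B(x,\rho)$. For a suitable $C=C(n)$, the function $R+m+Ct^{-1}e^{-\rho/\sqrt{nt}}Z$ is nonnegative at time $t/2$. By (12) it is a supersolution on $\mathbb R^n\times[t/2,t]$, and it tends to $+\infty$ at spatial infinity. The maximum principle gives
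$$R^-(x,t)\le\max_{\overline B(x,\rho)}R^-(\cdot,t/2)+Ct^{-1}e^{-\rho/\sqrt{nt}} .$$

Iterate this from $x_0=x$, with $t_j=2^{-j}t$ and $\rho_j=Kt_j^\beta$, choosing $x_{j+1}$ to attain each maximum. Then $x_j$ converges to a point $x_\infty$, and $|x_j-x_\infty|\le K(1-2^{-\beta})^{-1}t_j^\beta$. By (13) at $x_\infty$, we have $R^-(x_j,t_j)\to0$. Therefore
$$R^-(x,t)\le C\sum_{j\ge0}t_j^{-1}\exp\big(-Kt_j^{\beta-1/2}/\sqrt n\big).$$
Since $\beta<\frac12$, the series converges, and it tends to $0$ as $K\to\infty$. This proves (3). ∎
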